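\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfC}{\mathbb{C}}
\newcommand{\bfH}{\mathbb{H}}
\newcommand{\bfZ}{\mathbb{Z}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}

\title{A Short Existence Proof for the Genus 1 Catenoid Cousins in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossman and Sato proved, with the help of a computer, that hyperbolic
3-space contains a one-parameter family of complete properly immersed
surfaces of constant mean curvature 1 with genus 1 and two ends. We give a
short proof that uses no numerical computation. When the Gauss map is taken
as the parameter along two symmetry curves, Bryant's equation becomes a real
oscillator equation with an explicit potential. Elementary inequalities
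for the potential then show that the period changes sign.
\end{abstract}

\section{Introduction}

By a theorem of Schoen \cite{S}, a complete connected minimal surface in
$\bfR^3$ with finite total curvature and two embedded ends must be a
catenoid. Surfaces of constant mean curvature (CMC) 1 in hyperbolic space
$\bfH^3$ are locally isometric to minimal surfaces and have a similar
Weierstrass representation \cite{B}, so one may ask whether they are equally
rigid. In the properly embedded case they are: Levitt and Rosenberg
\cite{LR} showed that an asymptotic boundary of two points forces rotational
symmetry. In the immersed case, Rossman and Sato found counterexamples, which
they named the genus 1 catenoid cousins.

\begin{theorem}[\cite{RS}]\label{main}
The space $\bfH^3$ contains a one-parameter family of complete, properly
immersed CMC 1 surfaces of genus 1, each having exactly two points in its
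asymptotic boundary.
\end{theorem}

Their surfaces are defined on twice punctured tori $M_a$, $a>1$, which we
recall in section 2. They solve the period problem for $a=1.78$, and hence
for $a$ in an unspecified neighborhood of that value, by integrating
Bryant's equation with the Runge--Kutta method. Bounds on the
discretization error and interval arithmetic make the computation rigorous.
The later examples of Fujimori and Rossman \cite{FR}, of genus up to twenty,
also rest on numerics, and we know of no earlier proof of
Theorem~\ref{main} that avoids the computer.

We prove Theorem~\ref{main} by hand, in the following more precise form.

\begin{theorem}\label{precise}
For every $a\in(1,3)$ there is a complete proper conformal CMC 1 immersion
$\Phi_a:M_a\to\bfH^3$ of finite total curvature, whose two ends are embedded
and converge to two distinct points at infinity. Different values of $a$
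give noncongruent surfaces. On some open subinterval of $(1,3)$, the
immersion $\Phi_a$ can be chosen to depend real analytically on $a$.
\end{theorem}

The proof rests on two observations:
\begin{itemize}
\item The period problem involves only two edges of a fundamental domain for
the symmetries. If the hyperbolic Gauss map $g$ satisfies $|g|=\tan\theta$
along these edges, then Bryant's equation becomes $y''+(1-k\rho_1)y=0$ on one
and $y''+(1+k\rho_2)y=0$ on the other. Here $k>0$ is a free parameter,
$\rho_1\ge1$, and $\rho_2$ increases from $1$ to $a$.
\item There is no need to locate the zero of the period. The period is
negative for small $k$ because $\rho_2$ is increasing, and it is positive
for $k=1$ because $\rho_1\ge1$. The bound $\rho_2<3$ keeps it defined in
between.
\end{itemize}

The Weierstrass data, their symmetries, and the plan of reducing to one
equation and applying the intermediate value theorem come from \cite{RS}.
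The construction of CMC 1 surfaces by reflection, and the comparison of
their periods with Euclidean ones, follow Rossman, Umehara and Yamada
\cite{RUY}. The angle function in section 4 is Pr\"ufer's \cite{P}, and
the treatment of the ends by the Frobenius method is standard
(\cite{UY}, \cite{ST}). Our contribution is the solution of the period
problem through the two observations above. The only result on CMC 1
surfaces that the proof assumes is Lemma~\ref{bryant}.

\section{The Weierstrass Data}

We regard $\bfH^3$ as the set of positive definite Hermitian $2\times2$
matrices $X=(X_{ij})$ of determinant 1, with metric $-\det dX$, and we write
$X^*=\bar X^t$. The functions $\xi=X_{12}/X_{22}$ and $h=1/X_{22}$ identify
this set with the upper half-space model $\{(\xi,h):\xi\in\bfC,\ h>0\}$.

\begin{lemma}[Bryant \cite{B}]\label{bryant}
If $F$ is a holomorphic immersion of a Riemann surface into $SL(2,\bfC)$
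with $\det dF=0$, then $FF^*$ is a conformal CMC 1 immersion into $\bfH^3$.
\end{lemma}

For $a>1$, consider the torus defined by the equivalent equations
\begin{equation}\label{curve}
g^2=\frac{(1-z)(a+z)}{(1+z)(a-z)}\,,\qquad
\frac{1+g^2}{1-g^2}=\frac1{a-1}\Bigl(\frac az-z\Bigr).
\end{equation}
It is a double cover of the $z$-sphere, branched over $\pm1$ and $\pm a$.
Let $M_a$ be the complement of the two points $(z,g)=(\infty,\pm1)$. For
$c>0$, Bryant's equation on $M_a$ is
\begin{equation}\label{ode}
dF=\alpha F,\qquad
\alpha=c\begin{pmatrix}1&-g\\ 1/g&-1\end{pmatrix}dz .
\end{equation}
(Replacing $z$ by $-z$ and $F$ by $F^{-1}$ gives the notation of \cite{RS}.)
The zeros and poles of $g$ are simple, and they are exactly the zeros of
$dz$, which are also simple. So $\alpha$ is holomorphic and nowhere zero on
$M_a$. Its trace and determinant vanish, so Lemma~\ref{bryant} applies to
every local solution $F$ with values in $SL(2,\bfC)$.

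The immersion $\Phi=FF^*$ satisfies
\begin{equation}\label{phi}
d\Phi=\alpha\Phi+\Phi\alpha^*,
\end{equation}
which is a linear ordinary differential equation along any path. Conversely,
if $\Phi$ is a solution of (\ref{phi}) with values in $\bfH^3$, then
$F^{-1}\Phi(F^{-1})^*$ is locally a constant $CC^*$ with $C\in SL(2,\bfC)$,
and $\Phi=(FC)(FC)^*$ is a conformal CMC 1 immersion. The period problem is
to find such a solution that is single-valued on $M_a$.

\section{Period Problem on a Fundamental Domain}

The three commuting involutions
\[
\sigma_1(z,g)=(\bar z,\bar g),\quad
\sigma_2(z,g)=(\bar z,-\bar g),\quad
\sigma_3(z,g)=(-\bar z,1/\bar g)
\]
generate a group $\Gamma\cong(\bfZ/2\bfZ)^3$ acting on $M_a$. They satisfy
$\sigma_j^*\alpha=S_j\bar\alpha S_j$, where
\[
S_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
S_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
S_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
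\]
Put $R_j(X)=S_j\bar XS_j$. Then $R_j\circ\Phi\circ\sigma_j$ solves
(\ref{phi}) whenever $\Phi$ does. The maps $R_j$ are the commuting
reflections of $\bfH^3$ in the planes
\[
P_1=\{X_{12}\in\bfR\},\quad P_2=\{X_{12}\in i\bfR\},\quad
P_3=\{X_{11}=X_{22}\},
\]
so $\sigma_j\mapsto R_j$ extends to a homomorphism $\sigma\mapsto R_\sigma$
on $\Gamma$.

Let $D\subset M_a$ be the lift of the closed first quadrant of the $z$-plane
on which $g(0)=1$. We name points of $D$ by their $z$ coordinates. On the
four edges
\[
E_1=[0,1],\quad E_2=[1,a],\quad E_3=[a,\infty),\quad E_4=i[0,\infty),
\]
the function $g$ is real, imaginary, real and of modulus 1, respectively.
These edges are therefore fixed pointwise by $\sigma_1$, $\sigma_2$,
$\sigma_1$ and $\sigma_3$, respectively. The group $\Gamma$ acts on the
$z$-plane through the reflections in the two axes, and the kernel of this
action is generated by the sheet interchange $\sigma_1\sigma_2$. Hence each
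orbit meets $D$ exactly once, and the stabilizer of a point of $D$ is
generated by the involutions belonging to the edges through that point.

For $t>0$, let $F$ be the solution of (\ref{ode}) on the simply connected
set $D$ with $F(1)=\diag(t^{1/2},t^{-1/2})$, and let $\Phi=FF^*$.

\begin{lemma}\label{reflect}
If $\Phi(0)\in P_3$ and $\Phi(a)\in P_1$, then $\Phi$ extends to a solution
$M_a\to\bfH^3$ of (\ref{phi}).
\end{lemma}

\begin{proof}
Along an edge fixed by $\sigma_j$, the maps $\Phi$ and $R_j\circ\Phi$ solve
the same differential equation. So if one point of that edge is mapped into
$P_j$, then all of it is. Since $\Phi(1)\in P_1\cap P_2$, this applies to
$E_1$ and $E_2$, and by hypothesis it applies to $E_3$ and $E_4$. Therefore
\[
\Phi(\sigma p):=R_\sigma\Phi(p)\qquad(p\in D,\ \sigma\in\Gamma)
\]
is well defined and continuous on $M_a$, and it solves (\ref{phi}) inside
each of the eight tiles $\sigma D$. Near any point, take a local solution
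$F_0$ of (\ref{ode}) in $SL(2,\bfC)$. Then $F_0^{-1}\Phi(F_0^{-1})^*$ is
continuous, and it is constant on each tile meeting that point. So it is
constant, and (\ref{phi}) holds across the edges and corners.
\end{proof}

We now express the two hypotheses of Lemma~\ref{reflect} by real scalar
equations. Starting from the corner $z=1$, where $g=0$, write
$g=\epsilon\tan\theta$ along $E_1$ and $E_2$, with $\epsilon=1$ on $E_1$ and
$\epsilon=-i$ on $E_2$. By (\ref{curve}),
\begin{equation}\label{ztheta}
\frac1{a-1}\Bigl(\frac az-z\Bigr)=
\begin{cases}
\sec2\theta&\text{on }E_1,\quad 0\le\theta\le\ell_1:=\pi/4,\\
\cos2\theta&\text{on }E_2,\quad 0\le\theta\le\ell_2:=\pi/2.
\end{cases}
\end{equation}
Thus $z(\theta)$ decreases from $1$ to $0$ on $E_1$, and increases from $1$
to $a$ on $E_2$. Define
\[
k=\frac{4c(a-1)}{a+1},\qquad
\rho_1=\Bigl(\frac{a-z^2}{a-1}\Bigr)^2\frac{a+1}{a+z^2}\ \text{ on }E_1,\qquad
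\rho_2=\frac{(a+1)z^2}{a+z^2}\ \text{ on }E_2 .
\]
The functions $\rho_j(\theta)$ do not depend on $c$, and
\begin{equation}\label{rho}
\rho_1\ge1,\qquad \rho_2\text{ increases strictly from $1$ to $a$.}
\end{equation}
Let $u_j$ and $v_j$ be the solutions on $[0,\ell_j]$ of
\begin{equation}\label{osc}
y''+\bigl(1+(-1)^jk\rho_j\bigr)y=0
\end{equation}
with $u_j(0)=v_j'(0)=1$ and $u_j'(0)=v_j(0)=0$, and put
\[
A_j=u_j(\ell_j)\,u_j'(\ell_j),\qquad B_j=v_j(\ell_j)\,v_j'(\ell_j).
\]

\begin{lemma}\label{scalar}
If $t^2A_j+B_j=0$ for $j=1,2$, then $\Phi(0)\in P_3$ and $\Phi(a)\in P_1$.
\end{lemma}

\begin{proof}
Along $E_j$, write a column of $F$ as $(\epsilon p,q)^t$. The unitary matrix
\[
T=\begin{pmatrix}\bar\epsilon\cos\theta&-\sin\theta\\
\bar\epsilon\sin\theta&\cos\theta\end{pmatrix}
\]
takes this column to $(y,x)^t$, where $y=p\cos\theta-q\sin\theta$ and
$x=p\sin\theta+q\cos\theta$. Equation (\ref{ode}) says that
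$p'=cz'y/\cos\theta$ and $q'=cz'y/\sin\theta$. Hence
\[
y'=-x,\qquad x'=\Bigl(1+\frac{2cz'}{\sin2\theta}\Bigr)y .
\]
Differentiating (\ref{ztheta}), we find
\[
\frac{2cz'}{\sin2\theta}=\frac{4c(a-1)z^2}{a+z^2}\cdot
\begin{cases}-\sec^22\theta&\text{on }E_1,\\ \ \ 1&\text{on }E_2.\end{cases}
\]
This equals $(-1)^jk\rho_j$, since $z\sec2\theta=(a-z^2)/(a-1)$ on $E_1$.
So $y$ solves (\ref{osc}). By the initial condition, the columns of $TF$ are
$\bar\epsilon\,t^{1/2}(u_j,-u_j')^t$ and $-t^{-1/2}(v_j,-v_j')^t$. The
off-diagonal entries of $T\Phi T^*$ are therefore
$-(t\,u_ju_j'+t^{-1}v_jv_j')$.

By hypothesis these entries vanish at $\theta=\ell_j$, so there
$\Phi=T^*\Lambda T$ with $\Lambda$ diagonal. At $\theta=\pi/4$ all entries
of $T$ have the same modulus, which gives $\Phi_{11}(0)=\Phi_{22}(0)$. At
$\theta=\pi/2$ the matrix $T$ is antidiagonal, which gives $\Phi_{12}(a)=0$.
\end{proof}

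\section{Sign Estimates}

In this section we solve the two equations of Lemma~\ref{scalar} for $k$ and
$t$. We assume that $1<a<3$. Apart from continuity, we use nothing about
$\rho_1$ and $\rho_2$ except (\ref{rho}).

\begin{lemma}\label{signs}
If $0<k\le1$, then $A_2>0>B_2$.
\end{lemma}

\begin{proof}
For $y=u_2$ or $y=v_2$, write $y=r\cos\varphi$ and $y'=-r\sin\varphi$ with
$r>0$. Then $\varphi'=1+k\rho_2\cos^2\varphi$. Since $0<k\rho_2<3$,
\[
1\le\varphi'\le1+3\cos^2\varphi,
\]
and both inequalities are strict except at the isolated zeros of
$\cos\varphi$. The integral of $d\varphi/(1+3\cos^2\varphi)$ over any
interval of length $\pi$ is $\pi/2$. So as $\theta$ runs from $0$ to
$\pi/2$, the angle $\varphi$ increases by more than $\pi/2$ and by less than
$\pi$. For $u_2$ it starts at $0$ and ends in $(\pi/2,\pi)$. For $v_2$ it
starts at $-\pi/2$ and ends in $(0,\pi/2)$. The lemma now follows from
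$yy'=-\frac12r^2\sin2\varphi$.
\end{proof}

For $0<k\le1$ we can therefore solve the equation $t^2A_2+B_2=0$ by taking
$t=\sqrt{-B_2/A_2}$. With this choice of $t$, it remains to find a zero of
the continuous function
\[
\Per(a,k)=t^2A_1+B_1 .
\]

\begin{lemma}\label{change}
$\Per(a,1)>0$, and $\Per(a,k)<0$ for all sufficiently small $k>0$.
\end{lemma}

\begin{proof}
For $k=1$ the equation on $E_1$ is $y''=(\rho_1-1)y$, with $\rho_1-1\ge0$.
So $u_1$ and $v_1$ are nonnegative and convex, with $u_1'\ge0$ and
$v_1'\ge1$. Thus $A_1\ge0$ and $B_1>0$, and $\Per(a,1)>0$.

As $k\to0$, we have $u_j\to\cos\theta$ and $v_j\to\sin\theta$ in $C^1$. In
particular $A_1\to-\frac12$, $B_1\to\frac12$, $u_2'(\pi/2)\to-1$ and
$v_2(\pi/2)\to1$. Multiplying (\ref{osc}) by $\cos\theta$ or $\sin\theta$
and integrating by parts gives
\[
u_2(\tfrac\pi2)=-k\int_0^{\pi/2}\rho_2u_2\cos\theta\,d\theta,\qquad
v_2'(\tfrac\pi2)=-k\int_0^{\pi/2}\rho_2v_2\sin\theta\,d\theta .
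\]
Hence $t^2\to\int\rho_2\sin^2\theta\,d\theta\big/\int\rho_2\cos^2\theta\,d\theta$,
and
\[
\lim_{k\to0}\Per(a,k)=
\frac{\int_0^{\pi/2}\rho_2\cos2\theta\,d\theta}
{2\int_0^{\pi/2}\rho_2\cos^2\theta\,d\theta}\,.
\]
The numerator equals
$\int_0^{\pi/4}\bigl(\rho_2(\theta)-\rho_2(\frac\pi2-\theta)\bigr)\cos2\theta\,d\theta$,
which is negative because $\rho_2$ is strictly increasing.
\end{proof}

\section{The Two Ends}

\begin{lemma}\label{ends}
Let $a>1$ and $c>0$. Any solution $\Phi:M_a\to\bfH^3$ of (\ref{phi}) is
proper and complete, and has finite total curvature. Its ends are embedded,
and its asymptotic boundary consists of the two points $(\xi,h)=(\pm1,0)$.
\end{lemma}

\begin{proof}
Consider the end where $g=g_0=\pm1$. By (\ref{curve}), $\zeta=g-g_0$ is a
local coordinate there, and $z=g_0(a-1)/\zeta+O(1)$. In this proof a prime
denotes $d/d\zeta$. We cover a punctured neighborhood of $\zeta=0$ by two
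sectors, and on each we write $\Phi=FF^*$ with $F$ a solution of (\ref{ode})
in $SL(2,\bfC)$.

Let $F_1,F_2$ be the rows of $F$, and put $U=(U_1,U_2)=gF_2-F_1$. Equation
(\ref{ode}) gives $dF_1=g\,dF_2=-cU\,dz$, so
\[
F_2=U',\qquad F_1=gU'-U,\qquad
U''=-\frac{cz'}{g}\,U=\Bigl(\frac{c(a-1)}{\zeta^2}+O(\zeta^{-1})\Bigr)U .
\]
Since $\det F=1$, the functions $U_1,U_2$ have Wronskian $-1$ and form a
basis of solutions of the last equation. This equation has a regular
singular point with exponents $s$ and $1-s$, where $s$ is the negative root
of $s(s-1)=c(a-1)$. By the Frobenius method,
\[
U=\zeta^sW,\qquad W=W_0+\zeta^{1-2s}(W_1+W_2\log\zeta),
\]
where the vectors $W_i$ are holomorphic at $0$ and $W_0(0)\ne0$. Then
$U'=\zeta^{s-1}Z$ with $Z=sW+\zeta W'$. Because $1-2s>1$, both $W$ and $Z$
have bounded derivatives, and they tend to $W_0(0)$ and $sW_0(0)$ as
$\zeta\to0$. The upper half-space coordinates of $\Phi$ are
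\[
h=\frac1{|F_2|^2}=\frac{|\zeta|^{2-2s}}{|Z|^2},\qquad
\xi=\frac{F_1F_2^*}{|F_2|^2}=g_0+\zeta\Bigl(1-\frac{WZ^*}{|Z|^2}\Bigr).
\]
Thus $(\xi,h)\to(g_0,0)$. This identifies the asymptotic boundary and shows
that $\Phi$ is proper, hence complete.

The quotient $WZ^*/|Z|^2$ tends to $1/s$ and has bounded derivatives. So
$\xi$ extends to a $C^1$ map at $\zeta=0$, with invertible differential
$(1-1/s)\,d\zeta$. Hence $\xi$ is injective near $0$, and the end is
embedded.

Finally, $F^{-1}dF=-(c/g)(U_2,-U_1)^t(U_1,U_2)\,dz$, so the induced metric is
$|U|^4|c\,dz/g|^2$. Its curvature form is $-\Delta\log|U|^2=-4|U|^{-4}$
times the area form of the $\zeta$-plane. This is bounded near $\zeta=0$,
so the total curvature is finite.
\end{proof}

We can now prove Theorem~\ref{precise}, and with it Theorem~\ref{main}.

\begin{proof}
Let $1<a<3$. By Lemma~\ref{change} and the intermediate value theorem,
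$\Per(a,k)=0$ for some $k\in(0,1)$. For the corresponding $c$ and $t$,
Lemmas \ref{scalar} and \ref{reflect} give a conformal CMC 1 immersion
$\Phi_a:M_a\to\bfH^3$. By Lemma~\ref{ends} it has the stated geometric
properties.

The branch values $\pm1,\pm a$ have cross ratio
$(a-1)^2/(a+1)^2\in(0,\frac14)$. This number increases with $a$, and the
five other cross ratios of these points lie outside $(0,\frac14)$. So
different values of $a$ give tori that are neither conformally nor
anticonformally equivalent, and the surfaces are not congruent.

It remains to choose $k$ analytically in $a$. On each closed interval
$[0,\ell_j]$, the function $z$ is a simple root of the polynomial equation
obtained by clearing denominators in (\ref{ztheta}). So $\rho_j$ is real
analytic in $(a,\theta)$, and $t$ and $\Per$ are real analytic on
$(1,3)\times(0,1)$. Each function $\Per(a,\cdot)$ changes sign, and
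therefore has a zero of odd order. Among all such zeros, for all $a$, choose
$(a_0,k_0)$ with the least order $n$.

Take a small rectangle $I\times J$ about $(a_0,k_0)$ on which
$\partial_k^n\Per\ne0$, and such that $\Per(a,\cdot)$ has opposite signs at
the two ends of $J$ for all $a\in I$. For each $a\in I$, the function
$\Per(a,\cdot)$ has a zero $k(a)\in J$ of odd order, and that order is at
least $n$. So $k(a)$ is the unique zero of $\partial_k^{n-1}\Per(a,\cdot)$ in
$J$, and it is real analytic in $a$ by the implicit function theorem. The
same is then true of $c$, $t$ and $\Phi_a$.
\end{proof}

\end{document}
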